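\documentclass[envcountreset]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\low}{\operatorname{low}}
\numberwithin{lemma}{section}
\numberwithin{theorem}{section}
\numberwithin{corollary}{section}
\numberwithin{definition}{section}

\begin{document}

\title{Exact \emph{min-wise} Sampling with Short Seeds,\\ Weights and Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
An exactly min-wise independent family on $n$ keys needs a seed of $\Omega(n)$ bits, so min-wise based algorithms have had to accept a biased sample. We show that the bias can be exchanged for a detectable failure. Order the keys by a random affine map over $\F_2$, and accept the least key of a set only if it is also the least point of the affine hull of an initial segment of the set. The accepted key is \emph{exactly} uniform, for every set. This gives a mergeable sketch of $O(\log^2 n)$ bits, seed included. The best published bound for exact sampling without a random oracle was $O(\sqrt n\log n)$, and Jayaram, Woodruff and Zhou left its complexity as an open question.

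We then allow weights and deletions. From one linear sketch of polylogarithmic size of a nonnegative vector $f$, we sample a key $y$ with probability exactly proportional to $\Gamma(f_y)$, for any concave weight $\Gamma$ chosen at query time. Up to polylogarithmic factors, we determine the size of linear sketches for exact $L_p$ sampling from nonnegative vectors for every $p\ge0$: it is polylogarithmic for $p\le1$, and $n^{1-1/p}$ for $p>1$. Finally, we show that failure cannot be avoided in sublinear space.
\end{abstract}

\section{Introduction}
A hash function lets an algorithm repeat the same random choice whenever it meets the same key. Analyses often take the function to be fully random. On a universe of $n$ keys, such a function takes at least $n$ bits to store, which is more than a streaming algorithm can afford. One therefore draws the function from a small family and asks what is lost.

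We study this question for min-hashing. A family of permutations of a universe $U$ is {\bf min-wise independent} \cite{BCFM} if a random member $\pi$ satisfies, for all $X\subseteq U$ and $y\in X$,
\[
\Pr[\min\pi(X)=\pi(y)]=\frac1{|X|}.
\]
The least key is then a uniform sample of $X$. It is unaffected by repetitions, and the sample of a union can be computed from the samples of its parts. These properties underlie the estimation of similarity \cite{Broder}, rarity \cite{DM} and reachability \cite{Cohen}.

Exactness is expensive. Broder, Charikar, Frieze and Mitzenmacher \cite{BCFM} proved that such a family has at least $e^{n-o(n)}$ members. Most later work therefore relaxes the probability to $(1\pm\epsilon)/|X|$. For this {\bf approximate} notion, $\Theta(\log\frac1\epsilon)$-wise independence is sufficient \cite{Indyk} and necessary \cite{PT}. Pseudorandom generators give seed length $O(\log n\log\log n)$ for polynomially small $\epsilon$ \cite{SSZZ,GY}, and $O(\log n)$ for $\epsilon=2^{-O(\log n/\log\log n)}$ \cite{CHL}.

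Feigenblat, Porat and Shiftan sampled $k$ keys with one function \cite{FPS}, for which the right degree of independence is now known to be $\Theta(k+\log\frac1\epsilon)$ \cite{CHLW}. In the paper that is our starting point \cite{FPS2}, they asked only that every $d$ keys lie in the sample with probability $(1\pm\epsilon)\binom kd/\binom{|X|}d$. With this {\bf d-k-min-wise} definition, constant independence suffices for $d=2$ and large $k$; see also \cite{Thorup}. In all of these results $\epsilon$ is positive.

Sampling from data streams has a similar history. There the sampler may report failure, and small-space samplers with error $n^{-c}$ are known even under deletions \cite{JST,JW}. Jayaram, Woodruff and Zhou \cite{JWZ} introduced {\bf truly perfect} samplers, which have no error at all. We call them {\bf exact}. For insertion-only streams they sampled a distinct key with $O(\sqrt n\log n)$ bits, against $O(\log n)$ bits with a random oracle, and asked for the true complexity without the oracle. The weighted samplers of Pettie and Wang \cite{PW} also use the oracle, and allow only insertions. If frequencies may be negative, exact sampling needs $\Omega(n)$ bits \cite{JWZ}. For deletions that keep the frequencies nonnegative, which is the {\bf strict turnstile} model, the $L_p$ samplers of \cite{JWZ} make $O(1/\gamma)$ passes and pay a factor $n^\gamma$ in space.

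\subsection{Our Contribution}
We show that short seeds do not force any bias. All sizes below include the seed, and $\tau$ is the probability of failure.

First, we construct a mergeable sketch of $O(\log^2n\log\frac1\tau)$ bits that returns an exactly uniform key of a set (Theorem~\ref{thm:sets}). One copy of it is an ordinary min-hash with an acceptance test. The hash function is a random affine map over $\F_2$, whose minimum alone can be biased by a factor $\Omega(\log n)$ \cite{CHLW}. The test removes all of this bias. With more copies we obtain the d-k-min-wise probabilities with $\epsilon=0$, for all $d\le k$ at once.

Second, we construct a linear sketch that samples exactly in one pass over a strict turnstile stream. It has polylogarithmic size and serves every concave weight, including $L_p$ for $0\le p\le1$ (Theorem~\ref{thm:concave}). For $p>1$ it takes $n^{1-1/p}$ bits up to polylogarithmic factors (Theorem~\ref{thm:large}), and no linear sketch does better (Theorem~\ref{thm:linearlb}). To our knowledge, no one-pass exact sampler of polylogarithmic size was known under deletions, for any $p$.

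Third, every exact sampler needs $\Omega(\min\{n,\log\frac1\tau\})$ bits (Theorem~\ref{thm:faillb}). So failure has to be allowed, even if the sampler need not be a min-hash.

The obstacle to exactness is a hash cell that receives more keys than the sketch can hold. This is rare, but it is more likely for some keys than for others. We accept only when a second, independently addressed cell is light, a condition that favors no key. By a symmetry of the hash family, the keys of the two cells can be redistributed between them. An overfull cell is then accepted with a probability that is exponentially small and that we can reproduce exactly. This probability is small enough to pay for guessing the key.

Several ingredients are borrowed. Exact sampling from hash cells by rejection goes back to Bellare, Goldreich and Petrank \cite{BGP}, who use high independence and an NP oracle to rule out overfull cells. We also use the scale estimator of \cite{FM,AMS}, the group testing design of \cite{KS}, a randomized telescoping sum as in \cite{RG}, and Rao--Blackwell averaging \cite{Blackwell}. For $p>1$ we follow \cite{JWZ} in normalizing by a certain upper bound on the largest frequency.

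We do not settle whether an explicit approximately min-wise family can have seed length $O(\log n)$ and polynomially small error. We also leave open whether $O(\log^2n)$ is optimal for sets. The polylogarithmic factor in our linear sketch has a large exponent, which we have not tried to reduce.

\subsection{Outline}
Section 2 defines sketches and exact samplers. Section 3 gives the construction for sets, and Section 4 the construction for weights and deletions. Section 5 proves the lower bounds. The proof of one lemma is deferred to the appendix.

\section{Definitions}
The universe is $U=\F_2^u$, and $n=2^u\ge2$. Logarithms are binary and $0<\tau\le\frac12$. For $Y\subseteq U$, $\aff Y$ is the affine hull of $Y$. For a vector $f$ indexed by $U$ we write $f(Y)=\sum_{x\in Y}f_x$, and $f|_Y$ is $f$ with the entries outside $Y$ set to zero.

\begin{definition}
A \emph{sketch} consists of a random seed and a function $\sigma$ of the input, determined by the seed. Its \emph{size} is the number of bits needed to store the seed and a value of $\sigma$.

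A sketch of nonempty sets $X\subseteq U$ is \emph{mergeable} if $\sigma(X\cup X')$ can be computed from $\sigma(X)$, $\sigma(X')$ and the seed.

A sketch of vectors is \emph{linear} if $\sigma$ is a homomorphism from $\mathbb Z^U$ to an abelian group. Its inputs are the nonzero vectors $f\in\mathbb Z_{\ge0}^U$ with $\|f\|_1\le M$, where $M$ is a given power of two.
\end{definition}

A mergeable sketch can be maintained under insertions, and a linear sketch under insertions and deletions.

\begin{definition}
Let $G\ge0$ and $G(0)=0$. An \emph{exact $G$-sampler} is a sketch with a decoder that returns a key or fails, such that for every input $f$ there is a number $c(f)$ with
\[
\Pr[\text{$y$ is returned}]=c(f)\,G(f_y)\qquad\text{for all }y\in U.
\]
An \emph{exact $L_p$ sampler} has $G(t)=t^p$ for $t>0$. An \emph{exact sampler} for sets is the case $p=0$, with $f$ the indicator vector of the set.
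\end{definition}

The decoder reads the seed and $\sigma(f)$, and may toss coins of any bias. Its working memory is not part of the size.

\begin{definition}
A \emph{concave weight} is a nondecreasing concave function $\Gamma$ on the nonnegative integers with $\Gamma(0)=0$ and $\Gamma(1)=1$. We extend it linearly between integers.
\end{definition}

Examples are $t^p$ for $0\le p\le1$, $\log(1+t)$ and $\min\{t,C\}$ for $C\ge1$.

If we run independent copies of an exact sampler and return the first answer that is not a failure, the result is again exact. A success probability of $\kappa$ is thus raised to $1-\tau$ by $O(\kappa^{-1}\log\frac1\tau)$ copies. We call this \emph{repetition}.

\section{Construction}
The seed consists of independent uniformly random affine functions $a_1,\dots,a_u$ and $a'_1,\dots,a'_u$ from $U$ to $\F_2$, and an independent uniform $w\in U$. It has $O(u^2)$ bits. We order $U$ lexicographically by the injective affine map
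\[
\pi(x)=(a_1(x),\dots,a_u(x),\,x+w).
\]
The word \emph{least} refers to this order. For $0\le j\le u$ let
\[
R_j=\{x: a_1(x)=\dots=a_j(x)=0\},\qquad X_j=X\cap R_j .
\]
If $R_j$ is nonempty, it is both an affine subspace and an initial segment of the order. Define $R'_j$ in the same way from the $a'_i$, and let $J(X)$ be the largest $j$ with $X\cap R'_j\ne\emptyset$.

The decoding rule is as follows.
\begin{quote}
Let $j=J(X)$. If $X_j\neq\emptyset$ and the least point of $\aff X_j$ is the least key of $X$, return this key. Otherwise fail.
\end{quote}

\subsection{The sketch}
Scan $X$ in increasing order, and keep a key if it is not in the affine hull of the keys already kept. Call the resulting set $B(X)$. The sketch is $\sigma(X)=(B(X),J(X))$.

\begin{lemma}\label{lem:sketch}
The sketch is mergeable and has size $O(u^2)$. Merging and decoding take time polynomial in $u$.
\end{lemma}
\begin{proof}
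The set $B(X)$ is affinely independent, so it has at most $u+1$ keys. Every key of $X\setminus B(X)$ lies in the hull of smaller keys of $B(X)$. Removing such keys from $X\cup X'$ does not change the hull of any initial segment, and a key is kept exactly when it enlarges this hull. Hence
\[
B(X\cup X')=B(B(X)\cup B(X')).
\]
Also $J(X\cup X')=\max\{J(X),J(X')\}$.

The first key of $B(X)$ is the least key of $X$. Since $R_j$ is an initial segment, $\aff X_j=\aff(B(X)\cap R_j)$. Since $\pi$ is affine, the least point of this hull is found by Gaussian elimination.
\qed
\end{proof}

\subsection{Computing the probability of a key}
Let $\gamma_j(X)$ be the probability that a uniformly random affine map $g:U\to\F_2^{j+1}$ has no zero on $X$. The next identity is the source of exactness: its right side does not depend on $y$. The fraction on the left is read as $0$ when $y\notin X_j$.

\begin{lemma}\label{lem:identity}
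For every $X\subseteq U$, $y\in X$ and $0\le j\le u$,
\[
\E\left[\frac{\one[y\in X_j]}{|\aff X_j|}\right]=\frac{2\gamma_j(X)}{2^{j+1}-1}.
\]
\end{lemma}
\begin{proof}
Let $a$ be one more independent random affine function, and put $g=(a_1,\dots,a_j,a)$. We compute in two ways the probability of the event
\[
\mathcal E=\{\,g(y)=(0,\dots,0,1)\ \text{ and }\ 0\notin g(X)\,\}.
\]

The event says that $y\in X_j$ and that $a=1$ on $X_j$. Fix $a_1,\dots,a_j$ with $y\in X_j$. An affine function is $1$ on $X_j$ if and only if it is $1$ on $\aff X_j$. There are $2|\aff X_j|$ affine functions on this subspace, and the restriction of $a$ is uniform among them. So $\Pr[\mathcal E]$ is half of the left side.

Composing $g$ with an invertible linear map of $\F_2^{j+1}$ preserves its distribution and the event $0\notin g(X)$. These maps act transitively on the nonzero vectors, and $y\in X$ forces $g(y)\ne0$ on that event. So all $2^{j+1}-1$ nonzero values of $g(y)$ are equally likely on it, and $\Pr[\mathcal E]=\gamma_j(X)/(2^{j+1}-1)$.
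\qed
\end{proof}

\begin{lemma}\label{lem:hull}
Fix $a_1,\dots,a_j$ and a nonempty affine subspace $V\subseteq R_j$. Over the rest of the seed, the least point of $V$ is uniform in $V$.
\end{lemma}
\begin{proof}
Let $v$ be a difference of two points of $V$, and replace $\pi(x)$ by $\pi(x+v)$. The linear parts of $a_1,\dots,a_j$ vanish on $v$, so these functions do not change. The substitution permutes the possible values of $(a_{j+1},\dots,a_u,w)$, so it preserves their distribution. It moves the least point of $V$ by $v$. The distribution of the least point is therefore invariant under all translations of $V$.
\qed
\end{proof}

\begin{lemma}\label{lem:prob}
Every $y\in X$ is returned with the same probability
\[
c(X)=\sum_{j=0}^u\Pr[J(X)=j]\,\frac{2\gamma_j(X)}{2^{j+1}-1}.
\]
\end{lemma}
\begin{proof}
The level $J(X)$ is independent of $\pi$, so fix $J(X)=j$. If $y\in X_j$ is the least point of $\aff X_j$, then it is the least key of $X_j$. It is then also the least key of $X$, because $R_j$ is an initial segment. So $y$ is returned if and only if $y\in X_j$ and $y$ is the least point of $\aff X_j$. By Lemma~\ref{lem:hull}, the probability of this event is the left side of Lemma~\ref{lem:identity}.
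\qed
\end{proof}

\subsection{Bounding the probability of failure}
\begin{lemma}\label{lem:success}
For every nonempty $X$ we have $|X|\,c(X)\ge\frac1{20}$.
\end{lemma}
\begin{proof}
Let $\lambda_j=|X|2^{-j}$ and $i=\lceil\log|X|\rceil\le u$, so that $\frac12<\lambda_i\le1$. The events $x\in R'_i$ are pairwise independent. Hence $\Pr[J(X)\ge i]\ge\lambda_i-\lambda_i^2/2$, while $\Pr[J(X)\ge i+2]\le\lambda_i/4$. This gives
\[
\Pr[J(X)\in\{i,i+1\}]\ge\lambda_i\left(\tfrac34-\tfrac{\lambda_i}2\right)\ge\tfrac14 .
\]
A union bound gives $\gamma_j(X)\ge1-\lambda_j/2$. For $j\in\{i,i+1\}$ we have $\frac14<\lambda_j\le1$, so
\[
|X|\,\frac{2\gamma_j(X)}{2^{j+1}-1}\ge\lambda_j\left(1-\tfrac{\lambda_j}2\right)\ge\tfrac7{32}.
\]
The product of the two bounds is $\frac7{128}>\frac1{20}$.
\qed
\end{proof}

\begin{theorem}\label{thm:sets}
There is a mergeable exact sampler for subsets of $U$ with failure probability at most $\tau$ and size $O(\log^2n\log\frac1\tau)$. Its decoder is deterministic, and all operations take time polynomial in the size.
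\end{theorem}
\begin{proof}
Combine Lemmas~\ref{lem:sketch}, \ref{lem:prob} and \ref{lem:success} with repetition.
\qed
\end{proof}

Each copy returns the least key under its own order, so the usual uses of min-hashing carry over. Suppose that $X$ and $X'$ were sketched separately with the same seed, and that a copy of the merged sketch returns $y$. Then $y\in X$ if and only if $y$ is the first key of $B(X)$ in that copy, and likewise for $X'$. Given success, we thus observe a bit whose mean is exactly $|X\cap X'|/|X\cup X'|$. In a stream, the final least key is stored from its first occurrence onward. We can therefore also count its occurrences, as rarity estimation requires.

\begin{corollary}
For $|X|\ge k$, a mergeable sketch of size $O((k+\log\frac1\tau)\log^2n)$ fails with probability at most $\tau$, and otherwise returns an exactly uniform $k$-subset of $X$. Given success, every $d\le k$ keys of $X$ are all returned with probability exactly $\binom kd/\binom{|X|}d$.
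\end{corollary}
\begin{proof}
Store the first $2k$ keys of $X$ in a fixed order. If $|X|<2k$ this reveals $X$, and we sample directly. Otherwise, return the first $k$ distinct keys produced by independent copies of the basic sketch. Their distribution is invariant under permutations of $X$. Until $k$ keys are found, each copy gives a new key with probability at least $\frac1{40}$. By a Chernoff bound, $O(k+\log\frac1\tau)$ copies suffice.
\qed
\end{proof}

\section{Construction for Weights and Deletions}
Under deletions we cannot maintain $B(X)$. With weights there is a further difficulty: a key may need a large probability although it is almost never alone in its cell, so that we do not learn its frequency. We first build an estimator that is unbiased but sometimes huge. We then make it bounded without changing its mean.

Fix a concave weight $\Gamma$ and let $F=\sum_x\Gamma(f_x)$. Concavity gives $\Gamma(t)=t$ on $[0,1]$ and $1\le F\le M$. It also gives, for $\lambda\ge1$, $s\ge0$ and $t>0$,
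\begin{equation}\label{eq:concave}
\Gamma(\lambda s)\le\lambda\Gamma(s),\qquad \min\{1,s/t\}\le\Gamma(s)/\Gamma(t).
\end{equation}
We will sample according to any function $G$ with $G(0)=0$ and
\begin{equation}\label{eq:G}
0\le G(t)-G(s)\le\Gamma(t-s)\qquad\text{for all real }0\le s\le t\le\|f\|_\infty .
\end{equation}
The choice $G=\Gamma$ satisfies this condition.

Let $r$ be the least nonnegative integer with $2^r>4(r+1)M$. Put
\[
\beta=2(r+1),\qquad N=r+u+\log M,
\]
and let $q$ be a prime with $2Nu\le q\le4Nu$. These numbers are all polynomial in $\ell=\log(nM)$.

\subsection{Classes and lower estimates}
To a key with bits $x_0,\dots,x_{u-1}$ associate the polynomial $p_x(c)=\sum_ix_ic^i$ over $\F_q$. For $c,v\in\F_q$, the set $K_{c,v}=\{x:p_x(c)=v\}$ is a \emph{class} at \emph{position} $c$. The classes at each position partition $U$.

The \emph{profile} of a vector $g\ge0$ is the list of the $q^2$ masses $g(K_{c,v})$. Let $\low(g)_y$ be the minimum of $g'_y$ over all real vectors $g'\ge0$ that have the same profile as $g$. This is the solution of a linear program, and it depends only on the profile. We call $g$ \emph{$t$-crowded} if, at some position, at least $N$ classes have mass greater than $2t$.

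The following lemma is proved in the appendix.

\begin{lemma}\label{lem:low}
Let $g\ge0$ and $t\ge0$.
\begin{enumerate}
\item[(a)] We have $0\le\low(g)\le g$, and $\low(g)$ has at most $q^2$ positive entries.
\item[(b)] If $y\in Q\subseteq P$, then $\low(g|_P)_y\le\low(g|_Q)_y$.
\item[(c)] If $g$ is not $t$-crowded, then $g_y-\low(g)_y\le2q^2t$ for all $y$. If moreover $g$ is integral and $t<\frac12$, then $\low(g)=g$.
\end{enumerate}
\end{lemma}

\subsection{An unbiased estimator}
The seed has the following independent uniform parts:
\begin{itemize}
\item a table $T:\F_q\times\F_q\to\F_2^r$;
\item addresses $s_j\in\F_2^j$, for $0\le j\le r$;
\item an address $b\in\F_2^r$ and a key $z\in U$.
\end{itemize}
Let $h(x)=\sum_{c\in\F_q}T[c,p_x(c)]$. We write $v_{\le j}$ for the first $j$ bits of a string $v$. For $a\in\F_2^j$, the \emph{cell} with address $a$ is
\[
C_j(a)=\{x:h(x)_{\le j}=a\}.
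\]
The cells $C_j(s_j)$ are the \emph{guards}. We will sample from the chain
\[
P_j=C_j(b_{\le j})\quad(0\le j\le r),\qquad P_{r+1}=P_r\cap\{z\}.
\]
Put $n_j=2^j$ for $j\le r$, and $n_{r+1}=2^{r+u}$. For fixed $T$, every key $y$ lies in $P_j$ with probability $1/n_j$. On this event the set $P_j$ is determined by $T$ and $y$. So we may define $e_j(y)$, a function of $T$, as the value of $\low(f|_{P_j})_y$ on this event. Put $e_{-1}(y)=0$. By Lemma~\ref{lem:low},
\[
0=e_{-1}(y)\le e_0(y)\le\dots\le e_{r+1}(y)=f_y .
\]
The last equality is part (c) with $t=0$, applied to a vector supported on one key.

Let $\Lambda\in\{1,2,4,\dots,M\}$ be a guess for $F$. For $0\le j\le r$ put
\[
t_j=\max\{t\in[0,M]:\Gamma(t)\le\beta\Lambda2^{-j}\}.
\]
Then $t_j>0$. Also $t_r<\frac12$, because $\beta\Lambda2^{-r}<\frac12$. Let $W=1$ if $f(C_j(s_j))\le t_j$ for all $0\le j\le r$, and $W=0$ otherwise. For $0\le j\le r+1$ define
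\[
Z_j(y)=W\cdot n_j\cdot\one[y\in P_j]\cdot\bigl(G(e_j(y))-G(e_{j-1}(y))\bigr)\ \ge0 .
\]

\begin{lemma}\label{lem:unbiased}
For every $\Lambda$ and $y$ we have $\sum_{j=0}^{r+1}\E[Z_j(y)]=\E[W]\,G(f_y)$. If $\Lambda\ge F$, then $\E[W]\ge\frac12$.
\end{lemma}
\begin{proof}
Fix $T$ and $s_0,\dots,s_r$. This fixes $W$ and all the $e_j(y)$. The mean of $n_j\one[y\in P_j]$ over $b$ and $z$ is $1$, and the sum over $j$ telescopes to $W\,G(f_y)$.

A guard with $t_j=M$ never has mass above $t_j$. If $t_j<M$, then $\Gamma(t_j)=\beta\Lambda2^{-j}$. A cell of mass greater than $t_j$ satisfies $\sum_x\min\{1,f_x/t_j\}\ge1$, where the sum is over its keys. Each key lies in $C_j(s_j)$ with probability $2^{-j}$. By Markov's inequality and \eqref{eq:concave},
\[
\Pr[f(C_j(s_j))>t_j]\le\frac{2^{-j}F}{\Gamma(t_j)}=\frac F{\beta\Lambda}\le\frac1\beta .
\]
There are $r+1=\beta/2$ guards, so a union bound completes the proof.
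\qed
\end{proof}

\subsection{Bounding the estimator}
The numbers $Z_j(y)$ can be too large to serve as probabilities. Truncating them would introduce bias, so we average them over a symmetry of the table.

\begin{lemma}\label{lem:bounded}
For each $0\le j\le r+1$ there are random variables $\tilde Z_j(y)\ge0$ with the following properties.
\begin{enumerate}
\item[(a)] $\E[\tilde Z_j(y)]=\E[Z_j(y)]$ for every $y$.
\item[(b)] $\sum_y\tilde Z_j(y)\le4q^4\beta\Lambda$ for every seed.
\item[(c)] They can be computed from the seed and $O(rq^4)$ counters $f(Y)$, where the sets $Y$ depend only on $j$ and the seed.
\end{enumerate}
\end{lemma}
\begin{proof}
For $j=0$ take $\tilde Z_0=Z_0$. Here $P_0=C_0(s_0)=U$, so $W=1$ implies $f(U)\le t_0$. By Lemma~\ref{lem:low}(a) and \eqref{eq:G},
\[
\sum_yZ_0(y)\le q^2\Gamma(t_0)\le q^2\beta\Lambda .
\]
The profile of $f$ and the masses of the guards determine $Z_0$.

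Now let $j\ge1$ and $i=j-1$. Let $\delta\in\F_2^r$ be $b_{\le i}+s_i$ padded with zeros, and let
\[
D=P_i\cup C_i(s_i)=\{x: h(x)_{\le i}\in\{s_i,\ s_i+\delta_{\le i}\}\}.
\]

\smallskip\noindent\emph{Case 1: $f|_D$ is not $t_i$-crowded.}
Take $\tilde Z_j=Z_j$. The vector $f|_{P_i}$ is not $t_i$-crowded either. If $j=r+1$, then $t_r<\frac12$ and Lemma~\ref{lem:low}(c) gives $e_r(y)=f_y$ on $P_r$. So $Z_j=0$.

If $j\le r$, the same lemma gives $e_j(y)-e_i(y)\le2q^2t_i$ on $P_j$, and at most $q^2$ keys of $P_j$ have $e_j(y)>0$. By \eqref{eq:G} and \eqref{eq:concave},
\[
\sum_yZ_j(y)\le2^j\,q^2\,\Gamma(2q^2t_i)\le2^j\cdot2q^4\cdot\beta\Lambda2^{-i}=4q^4\beta\Lambda .
\]

\smallskip\noindent\emph{Case 2: $f|_D$ is $t_i$-crowded.}
Select the first position $c$ that has at least $N$ classes with $f(D\cap K_{c,v})>2t_i$. Select the first $N$ such classes, $K_{c,v_1},\dots,K_{c,v_N}$. For $\lambda\in\{0,1\}^N$, let $T^\lambda$ be the table obtained by adding $\delta$ to $T[c,v_k]$ for each $k$ with $\lambda_k=1$. This adds $\delta$ to $h$ on these classes and leaves $h$ unchanged elsewhere. Define
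\[
\tilde Z_j(y)=2^{-N}\sum_{\lambda\in\{0,1\}^N}Z_j(y;T^\lambda),
\]
where $Z_j(y;T^\lambda)$ is $Z_j(y)$ evaluated with the table $T^\lambda$ and the same $s_0,\dots,s_r,b,z$.

We claim that $W=1$ for at most one $\lambda$. If $\delta=0$, then $C_i(s_i)=D$ has mass greater than $2t_i$ for every $\lambda$, so $W=0$. If $\delta\ne0$, each set $D\cap K_{c,v_k}$ splits into a part in $P_i$ and a part in the guard $C_i(s_i)$. Flipping $\lambda_k$ exchanges the two parts, and the other bits of $\lambda$ do not affect them. One of the parts has mass greater than $t_i$, and $W=1$ requires it to be outside the guard. This determines $\lambda_k$ for every $k$, and proves the claim.

For every table, $\sum_yZ_j(y)\le n_{r+1}F\le2^{r+u}M=2^N$. Hence $\sum_y\tilde Z_j(y)\le1$. This completes the proof of (b).

\smallskip\noindent\emph{Proof of (a).}
Fix $s_0,\dots,s_r,b,z$. Adding $\delta$ to hash values does not change $D$. So $T^\lambda$ is again in Case 2, with the same selected classes as $T$. For each $\lambda$, the map $T\mapsto T^\lambda$ therefore permutes the set of tables with a given selection. It follows that $\tilde Z_j(y)$ and $Z_j(y)$ have the same sum over this set. They agree on the tables of Case 1, and $T$ is uniform.

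\smallskip\noindent\emph{Proof of (c).}
Define the \emph{translate} of $C_l(a)$ to be $C_l(a+\delta_{\le l})$, and that of $P_{r+1}$ to be $C_r(b+\delta)\cap\{z\}$. Let $C$ range over $P_i$, $P_j$, all the guards, and the translates of these sets. For each such $C$ and each pair of classes $K,K'$, keep the counter $f(C\cap K\cap K')$.

These counters give the profile of $f|_D$, and hence the case and the selection. A set defined with $T^\lambda$ agrees with its translate on the classes $K_{c,v_k}$ with $\lambda_k=1$. On the other classes at position $c$ it agrees with the original set. Summing counters over the classes $K$ at position $c$ thus gives, for the table $T^\lambda$, the mass of every guard and the profiles of $f|_{P_i}$ and $f|_{P_j}$. Together with the seed, they determine $Z_j(y;T^\lambda)$. In Case 1 we only need the table $T$ itself.
\qed
\end{proof}

\subsection{The samplers}
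\begin{lemma}\label{lem:trial}
There is a linear sketch of size $\ell^{O(1)}$, independent of $\Gamma$ and $G$, with the following property. Whenever \eqref{eq:G} holds, its decoder returns each $y$ with probability exactly $c\,G(f_y)$, where $c$ does not depend on $y$ and $c\ge1/(\ell^{O(1)}F)$.
\end{lemma}
\begin{proof}
Store the counters of Lemma~\ref{lem:bounded} for all $j$, modulo $2M$. Their true values lie in $[0,M]$, so nothing is lost. The decoder chooses $j\in\{0,\dots,r+1\}$ and $\Lambda\in\{1,2,4,\dots,M\}$ uniformly. It returns $y$ with probability $\tilde Z_j(y)/(4q^4\beta\Lambda)$, and fails with the remaining probability. This is a valid distribution by Lemma~\ref{lem:bounded}(b).

Write $W_\Lambda$ for $W$ under the guess $\Lambda$. By Lemmas~\ref{lem:bounded}(a) and \ref{lem:unbiased}, the key $y$ is returned with probability $c\,G(f_y)$, where
\[
c=\frac1{(r+2)(1+\log M)}\sum_\Lambda\frac{\E[W_\Lambda]}{4q^4\beta\Lambda}.
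\]
One guess satisfies $F\le\Lambda<2F$, and its term in the sum is at least $1/(16q^4\beta F)$.
\qed
\end{proof}

\begin{theorem}\label{thm:concave}
There is a linear sketch of size $(\log nM)^{O(1)}\log\frac1\tau$ that is an exact $\Gamma$-sampler, with failure probability at most $\tau$, for every concave weight $\Gamma$. Only the decoder depends on $\Gamma$. In particular, it is an exact $L_p$ sampler for every $0\le p\le1$.
\end{theorem}
\begin{proof}
With $G=\Gamma$, Lemma~\ref{lem:trial} succeeds with probability $cF\ge\ell^{-O(1)}$. Apply repetition.
\qed
\end{proof}

\begin{theorem}\label{thm:large}
For every fixed $p>1$ there is a linear exact $L_p$ sampler with failure probability at most $\tau$ and size $n^{1-1/p}(\log nM)^{O(1)}\log\frac1\tau$.
\end{theorem}
\begin{proof}
We first keep a Count-Min sketch \cite{CM}. It has $\lceil\log(2n/\tau)\rceil$ independent rows. Each row hashes the keys, pairwise independently, into $m$ counters, where $m$ is a power of two between $2n^{1-1/p}$ and $4n^{1-1/p}$. Estimate $f_y$ by the smallest of its counters, and let $H$ be the largest estimate.

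Since $f\ge0$, we always have $H\ge\|f\|_\infty$. In one row, the expected excess over $f_y$ is at most $\|f\|_1/m\le\|f\|_p/2$, by H\"older's inequality. By Markov's inequality in each row and a union bound over $y$, we get $H\le2\|f\|_p$ except with probability $\tau/2$.

Now apply Lemma~\ref{lem:trial}, with fresh seeds, to $\Gamma(t)=t$ and $G(t)=t^p/(pH^{p-1})$. Condition \eqref{eq:G} holds for every possible value of $H$. So repetition gives an exact $L_p$ sampler conditionally on $H$, and therefore also unconditionally. If $H\le2\|f\|_p$, one copy succeeds with probability at least
\[
\frac{\|f\|_p^p}{pH^{p-1}\,\ell^{O(1)}\|f\|_1}\ge\frac{n^{1/p-1}}{p\,2^{p-1}\ell^{O(1)}}.
\]
We use enough copies to reduce the failure probability in this case to $\tau/2$.
\qed
\end{proof}

\section{Lower Bounds}
The first bound shows that the exponent in Theorem~\ref{thm:large} is optimal for linear sketches. In particular, Theorem~\ref{thm:concave} does not extend to any $p>1$.

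\begin{theorem}\label{thm:linearlb}
Let $p>1$ and $M\ge2n$. A linear exact $L_p$ sampler with failure probability at most $\frac12$ has size $S\ge n^{1-1/p}/8$.
\end{theorem}
\begin{proof}
Let $m=\lceil n^{1/p}\rceil$. It suffices to prove $mS\ge n/4$, so suppose that $mS<n/4$. Let $f^y$ be the vector that is $m$ at $y$ and $1$ elsewhere. The key $y$ has at least half of the weight of $f^y$. So on input $f^y$ it is returned with probability at least $\frac14$.

Fix a seed. Call a set $D\subseteq U$ \emph{dissociated} if the indicator vectors of its subsets have distinct images under $\sigma$. Such a set has at most $S$ keys. Choose disjoint sets $D_1,\dots,D_m$ in turn, each a maximal dissociated subset of the keys not yet chosen.

Let $y$ be a key outside all of them, and let $\one_y$ be its unit vector. By maximality, two distinct subsets of $D_i\cup\{y\}$ have the same image. Exactly one of them contains $y$, since $D_i$ is dissociated. Hence $\sigma(\one_y)=\sigma(v_i)$ for some vector $v_i$ supported on $D_i$ with entries in $\{-1,0,1\}$. The vector
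\[
f'=f^y-m\one_y+v_1+\dots+v_m
\]
has entries in $\{0,1,2\}$. It is nonzero, because more than $3n/4$ keys, and so at least two, lie outside the $D_i$. Thus $f'$ is a valid input with $f'_y=0$ and $\sigma(f')=\sigma(f^y)$.

An exact sampler never returns $y$ on $f'$, so with this seed it never returns $y$ on $f^y$. For every seed, therefore, at most $mS$ keys $y$ can be returned on their own input $f^y$. Averaging over $y$ gives $\frac14\le mS/n$, a contradiction.
\qed
\end{proof}

The second bound applies to all streaming algorithms, including those that toss fresh coins while reading the stream.

\begin{theorem}\label{thm:faillb}
Suppose a one-pass algorithm with $S$ bits of memory samples a distinct key of an insertion-only stream exactly, with failure probability at most $\tau$. Then $S\ge t$ for every integer $1\le t\le n-1$ with $\tau\le15^{-t}/4$. In particular, an algorithm that never fails has $S\ge n-1$.
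\end{theorem}
\begin{proof}
Fix a set $I$ of $t$ keys and a key $y\notin I$. For $X,X'\subseteq I$, feed the algorithm $X$ and then $X'$, each padded to length $t+1$ with copies of $y$. Let $A[X,X']$ be the probability that it returns $y$. Conditioning on the memory between the two halves shows that $A$ has rank at most $2^S$.

By exactness, $A=K-E$, where $K[X,X']=1/(1+|X\cup X'|)$ and all entries of $E$ lie in $[0,\tau]$. Moreover,
\[
K[X,X']=\int_0^1s^{|X\cup X'|}\,ds,\qquad\text{that is,}\qquad
K=\int_0^1\begin{pmatrix}1&s\\ s&s\end{pmatrix}^{\otimes t}ds .
\]
The $2\times2$ matrix is positive semidefinite for $s\in[0,1]$. For $s\in[\frac13,\frac23]$, its least eigenvalue is at least its determinant divided by its trace, which is $s(1-s)/(1+s)\ge\frac2{15}$. So the least eigenvalue of $K$ is at least $\frac13(\frac2{15})^t$.

The operator norm of $E$ is at most $2^t\tau\le\frac14(\frac2{15})^t$. Hence $A$ is nonsingular, and $2^S\ge2^t$.
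\qed
\end{proof}

\appendix
\section{Appendix}
\begin{proof}[of Lemma~\ref{lem:low}]
(a) The nonnegative vectors with the profile of $g$ form a bounded polytope that contains $g$ and is defined by $q^2$ equations. A vertex of it has at most $q^2$ positive entries. The vector $\low(g)$ is nonnegative, and is at most every point of the polytope, entry by entry.

(b) If $g'\ge0$ has the profile of $g|_Q$, then $g'+g|_{P\setminus Q}$ has the profile of $g|_P$. The two vectors have the same entry at $y$.

(c) Call a class \emph{heavy} if its mass exceeds $2t$, and \emph{light} otherwise. Let $Y$ be the set of keys all of whose classes are heavy. Two distinct keys share a class at fewer than $u$ positions, since their polynomials are distinct and have degree less than $u$.

We claim that $|Y|<2N$. Otherwise take $2N$ keys of $Y$. On average over the positions, the number of pairs of them that share a class is less than $\binom{2N}2u/q<N$. At some position they therefore occupy more than $2N-N=N$ classes. All of these classes are heavy, so $g$ is $t$-crowded, a contradiction.

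Let $\eta$ be the sum of the masses of the light classes. Then $\eta\le2q^2t$, and $\eta=0$ if $g$ is integral and $t<\frac12$. Every key outside $Y$ lies in a light class. So every $g'\ge0$ with the profile of $g$ has mass at most $\eta$ outside $Y$.

If $y\notin Y$, then $g_y\le\eta$. If $y\in Y$, then it shares a class with another key of $Y$ at fewer than $2Nu\le q$ positions. Some class $K$ therefore has $K\cap Y=\{y\}$, and
\[
g'_y\ge g'(K)-\eta=g(K)-\eta\ge g_y-\eta .
\]
In both cases $g_y-\low(g)_y\le\eta$.
\qed
\end{proof}

\end{document}
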